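\documentclass{amsbook}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\R}{{\mathbb R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\thin}{{\mathrm{thin}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Thin Chains and the Signature of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{thin homotopy, thin chain, geometric chain, surface signature,
higher holonomy, differential character}
\subjclass[2020]{53C08, 53C29, 55Q05, 32B20}

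\maketitle

\begin{abstract}
We answer Kapranov's question whether a surface in Euclidean space is
determined by its signature up to translation and thin homotopy.
For smooth surfaces the answer is negative, and no continuous invariant can
take the place of the signature.
For piecewise real-analytic surfaces the answer is positive; this was known in
the piecewise linear case.
Both results come from a comparison of thin chains with chains of deficient
rank and have analogues in every dimension $n\ge2$.
As a further application we treat the holonomy of differential characters.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Thin homotopies entered gauge theory through the work of Barrett \cite{B91} and
of Caetano and Picken \cite{CP94}.
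Let $I=[0,1]$.
A homotopy between two maps from the cube $I^n$ to a manifold is \emph{thin} if
its differential has rank at most $n$, and its restriction to
$\partial I^n\times I$ has rank at most $n-1$.
Such a homotopy sweeps out no volume.
It changes neither the parallel transport of a connection, for $n=1$, nor the
surface holonomy of a $2$-connection, for $n=2$, see \cite{MP02,SW11}.

In degree $n=1$ there is a converse.
The \emph{signature} of a path in $\R^N$ is the collection of its iterated
integrals.
Chen \cite{C58} proved that it determines a piecewise regular path up to
translation, reparametrization and backtracking.
Hambly and Lyons \cite{HL10} extended this to paths of bounded variation, and
Tlas \cite{T16} showed that two $C^1$-paths with the same holonomy for all
connections with a given semisimple structure group are joined by a thin
$C^1$-homotopy.

In degree $n=2$, Kapranov \cite{K15} defined the signature of a surface in
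$\R^N$ as its holonomy for the universal translation invariant $2$-connection.
He asked whether Chen's theorem persists:
\begin{quote}
\emph{Is a surface determined by its signature, up to translation and thin
homotopy?}
\end{quote}
Bischoff and Lee \cite{BL25} proved that the answer is positive for piecewise
linear surfaces.
As far as we know, the question has remained open beyond this case.
We settle it for smooth and for piecewise analytic surfaces
(Theorem~\ref{thm:kapranov}).

For \emph{smooth} surfaces the answer is negative.
For any $2\le n<N$ we construct smooth families of spheres $f_s$ and $g_s$ of
dimension $n$ in $\R^N$ which are thinly homotopic for every $s\neq0$ but not for
$s=0$ (Theorem~\ref{thm:counter}).
Hence $f_0$ and $g_0$ cannot be distinguished by any thin homotopy invariant
which depends continuously on the surface.
They are distinguished by a new invariant, which counts the \emph{germs} of the
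sheets of a surface rather than their tangent planes.
It is preserved even by piecewise $C^2$-homotopies and by thin cobordisms.
The classes invisible to the signature contain a free abelian group of
uncountable rank.

For \emph{piecewise real-analytic} surfaces the answer is positive.
This covers, for instance, all surfaces made of polynomial patches.
More generally, for $n\ge2$ two piecewise analytic maps $f,g:I^n\to\R^N$ with the
same boundary values are thinly homotopic if and only if
\[
\int_{I^n}f^*\omega=\int_{I^n}g^*\omega
\qquad\mbox{for all $\omega\in\Omega^n(\R^N)$,}
\]
see Corollary~\ref{cor:analytic}.

The notion of a thin chain comes from the work of B\"ar and Becker on differential characters
\cite{BB14}.
They call a chain \emph{thin} if all forms integrate to zero over it, and they
replace singular cycles by \emph{geometric} ones, i.e., by maps from
$n$-dimensional spaces.
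On such a domain all chains of degree $n+1$ are thin for dimensional reasons, so
that questions about the target become trivial once they are moved to the domain.
To move cycles from one space to another they use a \emph{transfer map}, given by
pulling back a fiber bundle to a geometric cycle.

We apply a similar idea to a finer relation.
We call a chain \emph{null} if it is built from simplices of deficient rank and
from boundaries of such simplices.
Null chains control thin homotopies (Theorem~\ref{thm:filling}), while the
signature only detects whether a chain is thin.
So the problem is to decide whether thin chains are null.
We pull back a geometric chain along itself and take an alternating sum of the
iterated fiber products.
This transfers the problem to the domain of the chain, where it is solved by
induction on the dimension (Theorem~\ref{thm:analytic}).
In the smooth category the fiber products fail to account for all cancellation,
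and this failure is what the germ invariant measures.

Our obstruction rests on Sard's theorem.
We make no claim about thin homotopies which are merely $C^1$ or Lipschitz, and
we do not give a complete set of invariants in the smooth case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Thin chains and null chains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a smooth manifold.
A singular simplex $\sigma:\Delta^k\to X$ is called $C^2$, smooth or analytic if
it has an extension of that class to a neighborhood of $\Delta^k$ in $\R^k$.
In the last case $X$ is assumed to be real-analytic.
The \emph{rank} of $\sigma$ is the maximal rank of $d\sigma$ on $\Delta^k$.
We write $C_k(X)$ for the group of smooth singular chains with integer
coefficients.
A chain is \emph{analytic} if its simplices are.
The \emph{current} of $c\in C_k(X)$ is the functional
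$\omega\mapsto\int_c\omega$ on $\Omega^k(X)$.

\begin{definition}[Thin chains, {\cite[Ch.~3]{BB14}}]
A chain is \emph{thin} if its current vanishes.
The thin $k$-chains form a subgroup $S_k(X)$.
\end{definition}

\begin{definition}[Null chains]
Let $T_k(X)\subset C_k(X)$ be generated by the simplices of rank less than $k$.
The elements of
\[
N_k(X):=T_k(X)+\partial T_{k+1}(X)
\]
are called \emph{null}.
\end{definition}

Smooth maps preserve $S_k$, $T_k$ and $N_k$.
By Stokes's theorem, boundaries of thin chains are thin and
$N_k(X)\subset S_k(X)$.

\begin{remark}\label{rem:dimension}
\emph{Dimensional reasons}.
If $\dim M=n$, then $T_{n+1}(M)=C_{n+1}(M)$.
Thus any smooth map $M\to X$ sends all $n$-dimensional boundaries in $M$ to null
chains.
This sharpens the observation on which the construction of geometric chains in
\cite[Ch.~3 and 4]{BB14} is based.
\end{remark}

Let $P$ be a cube or a union of faces of a cube.
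A continuous map $F:P\to\R^N$ is \emph{piecewise} $C^2$, smooth or analytic if
$P$ has a triangulation by affine simplices on each of which $F$ is of that class.
The rank of $F$ is the maximum of the ranks on these simplices.
If $P$ is a cube or its boundary, then an ordering of the vertices turns the
oriented triangulation into a singular chain $[F]$.
The current of $[F]$ depends only on $F$.

\begin{definition}[Thin homotopies]\label{def:thinhom}
A homotopy $H:I^n\times I\to\R^N$ is \emph{thin} if it has rank at most $n$ and
its restriction to $\partial I^n\times I$ has rank at most $n-1$.
\end{definition}

If $H$ is a piecewise smooth thin homotopy from $f$ to $g$, then
$[H]\in T_{n+1}(\R^N)$, and $\pm\partial[H]$ differs from $[g]-[f]$ by an element
of $T_n(\R^N)$.
Hence $[g]-[f]$ is null.

\begin{remark}
In the literature one also requires $H$ to be constant on certain faces of
$\partial I^n\times I$, or stationary near the boundary.
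Our negative results use only Definition~\ref{def:thinhom}.
In our positive results the restriction to $\partial I^n\times I$ can be
prescribed, and $H$ can be made stationary near the boundary by a
reparametrization.
So neither depends on these conventions.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Thin fillings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show that in degrees $n\ge2$ the passage from homotopies to chains loses no
information.
The proof adds cells of no volume until the Hurewicz theorem applies.
This device goes back to White's work on least-area mappings \cite{W83}, and it is
used for piecewise linear surfaces in \cite{BL25}.
We apply it to an abstract complex glued from the simplices of a chain, so that
no regularity of the image is needed.

\begin{thm}[Thin fillings]\label{thm:filling}
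Let $n\ge2$ and let $F:\partial I^{n+1}\to\R^N$ be piecewise smooth.
Then $F$ has a piecewise smooth extension to $I^{n+1}$ of rank at most $n$ if and
only if $[F]$ is null for some triangulation.
\end{thm}

\begin{proof}
If $\widetilde F$ is such an extension, then
$[F]=\partial[\widetilde F]\in\partial T_{n+1}(\R^N)$.
Conversely, let $[F]=t+\partial e$ with $t\in T_n(\R^N)$ and
$e\in T_{n+1}(\R^N)$.

a)
Consider the singular simplices given by the triangulation of $\partial I^{n+1}$,
those occurring in $t$ and $e$, and all their faces.
They form a finite semi-simplicial set.
Let $Y$ be its geometric realization and $\Phi:Y\to\R^N$ the evaluation map.
On each simplex $\Phi$ is smooth and has rank at most $n$.
The triangulation yields a piecewise linear map $j:\partial I^{n+1}\to Y$ with
$\Phi\circ j=F$.

Let $A\subset Y$ be the subcomplex of simplices of rank at most $n-1$.
It contains the $(n-1)$-skeleton and the simplices of $t$.
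The relation $[F]=t+\partial e$ holds in the cellular chain complex of $Y$.
Therefore $j$ maps the fundamental class to zero in $H_n(Y,A)$.

b)
Attach the cylinder $A\times I$ to $Y$ along $A\times\{0\}$, and then a cone along
$A\times\{1\}$.
Call the resulting polyhedron $Y'$.
Extend $\Phi$ by $(y,s)\mapsto(1-s)\Phi(y)$ on the cylinder and by $0$ on the cone.
The extension is smooth and of rank at most $n$ on each simplex of a suitable
triangulation of $Y'$.

The space $Y'$ is homotopy equivalent to $Y/A$, which has no cells in dimensions
$1,\dots,n-1$.
Since $n\ge2$, the Hurewicz theorem gives
$\pi_n(Y')\cong H_n(Y')\cong H_n(Y,A)$.
By a), the map $j$ extends to $J:I^{n+1}\to Y'$.
By relative simplicial approximation \cite{Z64} we may take $J$ piecewise linear.
Then $\Phi\circ J$ is the required extension.
\end{proof}

\begin{lemma}[Smoothing]\label{lem:smoothing}
If two smooth maps $f,g:I^n\to\R^N$ are joined by a piecewise smooth thin homotopy
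$H$, then they are joined by a smooth one.
It can be chosen constant on each face of $\partial I^n\times I$ on which $H$ is
constant.
\end{lemma}

\begin{proof}
Choose a triangulation of $I^{n+1}$ adapted to $H$ and a smooth partition of unity
$(\mu_v)$ such that $\supp\mu_v$ lies in the open star of the vertex $v$.
Put $\rho(x):=\sum_v\mu_v(x)\,v$.
If $\tau$ is the smallest closed simplex containing $x$, then only the vertices of
$\tau$ contribute near $x$.
So $\rho$ maps a neighborhood of $x$ smoothly into $\tau$.
It follows that $\rho$ preserves all faces of the cube and that $H\circ\rho$ is a
smooth thin homotopy.

It joins $f\circ\rho_0$ to $g\circ\rho_1$, where $\rho_0$ and $\rho_1$ are smooth
face-preserving maps of $I^n$.
The homotopy $(x,s)\mapsto f((1-s)x+s\rho_0(x))$ is thin, because it factors
through $I^n$ by a face-preserving homotopy.
The same applies to $g$.
We concatenate the three homotopies, after making them stationary at their ends.
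\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Smooth chains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Smooth curves can touch and separate infinitely often.
Baez and Sawin \cite{BS97} studied the resulting relations among holonomies,
for curves which share bumps in varying combinations.
We use a configuration of this kind in which the bumps accumulate on a set of
positive measure.
We first construct an invariant which detects such an accumulation.

\section{Germ multiplicities}

Write $\R^N=\R^n\times\R^{N-n}$ and let $q:\R^N\to\R^n$ be the projection.
Let $\sigma$ be an $n$-simplex of class $C^2$.
Almost every $x\in\R^n$ is a regular value of $q\circ\sigma$ and lies outside
$q(\sigma(\partial\Delta^n))$.
The fiber over such an $x$ is finite.
Near a point $p$ of the fiber, $\sigma$ parametrizes the graph of a function with
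values in $\R^{N-n}$.
We denote the germ of this function at $x$ by $w_p$.

\begin{definition}[Germ multiplicity]
For a smooth function $u:\R^n\to\R^{N-n}$ with germ $u_x$ at $x$ we put
\[
m^u_\sigma(x):=\sum_{\substack{q(\sigma(p))=x\\ w_p=u_x}}
\sign\det d(q\circ\sigma)_p .
\]
We extend this linearly to chains and identify functions which agree almost
everywhere.
\end{definition}

The same formula defines $m^u_f$ for a piecewise $C^2$-map $f:I^n\to\R^N$, and
$m^u_{[f]}=m^u_f$ for every triangulation.

\begin{lemma}[Vanishing on null chains]\label{lem:germ}
Let $t$ be an $n$-chain and $e$ an $(n+1)$-chain, made of $C^2$-simplices of rank
at most $n-1$ and $n$, respectively.
Then $m^u_{t+\partial e}=0$ almost everywhere.
\end{lemma}

\begin{proof}
If $\sigma$ has rank at most $n-1$, then the image of $q\circ\sigma$ has measure
zero.
Hence $m^u_t=0$.

Let $\tau$ be an $(n+1)$-simplex of rank at most $n$.
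Sard's theorem applies to $C^2$-maps from dimension $n+1$ to dimension $n$.
So almost every $x$ is a regular value of $q\circ\tau$ and of its restrictions to
all faces.
The fiber $L$ over such an $x$ is a compact $1$-manifold whose boundary points lie
in the interiors of the $n$-dimensional faces.

Near $p\in L$ we choose coordinates $(y,s)$ with $y=q\circ\tau$.
At a boundary point we take for $s$ the barycentric coordinate which vanishes on
the face.
Then $\tau(y,s)=(y,w(y,s))$ on a product neighborhood.
Since $\tau$ has rank at most $n$, we get $\partial w/\partial s=0$.
Thus $w$ is a function of $y$ alone, and its germ at $x$ is locally constant as a
function of $p\in L$.
At a boundary point it is the germ $w_p$ of the corresponding face.

Consequently, the two ends of each arc in $L$ carry the same germ.
They carry opposite signs in $\partial\tau$, as in the usual proof of the homotopy
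invariance of the mapping degree.
Therefore $m^u_{\partial\tau}(x)=0$.
\end{proof}

\section{Spheres with bumps}

Let $2\le n<N$.
We work in $\R^{n+1}\subset\R^N$.
Let $B\subset\R^n$ be the open unit ball.
Write the points of $S^n\subset\R^n\times\R$ as $(y,h)$ and fix a base point
$(y_0,0)$ on the equator.
We orient $S^n$ such that the upper hemisphere projects to $B$ with degree $1$.
Let $\theta(h)=1$ for $h>0$ and $\theta(h)=0$ otherwise.
For $a,b\in C^\infty_c(B)$ we put
\[
F_{a,b}:S^n\to\R^{n+1},\qquad F_{a,b}(y,h):=\big(y,\;b(y)+\theta(h)\,a(y)\big).
\]
This map is smooth since $a$ vanishes near $\partial B$.
Its upper sheet is the graph of $a+b$ and its lower sheet the graph of $b$.

Choose a smooth map $I^n\to S^n$ which sends a neighborhood of $\partial I^n$ to
the base point and which is an orientation preserving diffeomorphism over the
complement of the base point.
Let $f_{a,b}:I^n\to\R^N$ be its composition with $F_{a,b}$.
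For almost all $x\in B$ we have
\begin{equation}\label{eq:mult}
m^u_{f_{a,b}}(x)=\mathbf 1_{\{u_x=(a+b)_x\}}-\mathbf 1_{\{u_x=b_x\}} .
\end{equation}

\begin{lemma}[Finitely many bumps]\label{lem:finite}
Let finitely many pairwise disjoint closed balls in $B$ be divided into two
families.
Let $a$ be supported in the first family and $b$ in the second.
Then $f_{a,b}$ and $f_{a,0}$ are joined by a smooth thin homotopy which is constant
near $\partial I^n\times I$.
\end{lemma}

\begin{proof}
Since $n\ge2$, the complement of finitely many disjoint closed balls and points in
$\R^n$ is connected.
Hence we can shrink the balls of the second family and move them out of
$\overline B$, one after the other.
This gives an isotopy $\psi_t$ of $\R^n$ with $\psi_0=\id$ which fixes $y_0$ and
the balls of the first family, and for which
$\psi_1(\supp b)\cap\overline B=\emptyset$.
Put $e_t:=\psi_t^{-1}$ and
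\[
G_t(y,h):=\big(e_t(y),\;b(e_t(y))+\theta(h)\,a(e_t(y))\big).
\]
We have $a\circ e_t=a$, and this function vanishes near $\partial B$.
So $G$ is a smooth homotopy.
It fixes the base point.
Locally it factors through the graph of $b$ or of $a+b$, hence it has rank at most
$n$.
It starts at $F_{a,b}$.
Since $b\circ e_1$ vanishes on $\overline B$, its end $G_1$ does not involve $b$.
The same formula with $b$ replaced by $0$ joins $F_{a,0}$ to $G_1$.
\end{proof}

Now fix a compact nowhere dense set $Z\subset B$ of positive measure, for instance
a product of fat Cantor sets.
Choose points $z_1,z_2,\ldots\in Z$ such that each point of $Z$ is an accumulation
point of both $(z_{2j-1})$ and $(z_{2j})$.
We choose closed balls $B_j$ inductively.
The ball $B_j$ lies within distance $1/j$ of $z_j$ and is disjoint from $Z$ and
from $B_1,\dots,B_{j-1}$.
This is possible because $Z$ is nowhere dense.
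We can keep all $B_j$ in one compact subset of $B$.

Let $\varphi_j\ge0$ be smooth, not identically zero and supported in $B_j$, with
$\|\varphi_j\|_{C^j}\le2^{-j}$.
Let $\chi\in C^\infty_c(\R)$ satisfy $\chi(0)=1$.
We put
\[
a_s:=\sum_{j\text{ odd}}\chi(js)\,\varphi_j,\qquad
b_s:=\sum_{j\text{ even}}\chi(js)\,\varphi_j .
\]
For $j\ge k$ the derivatives of order $k$ of the $j$-th term with respect to
$(s,x)$ are bounded by $C_k\,j^k2^{-j}$.
So $a_s(x)$ and $b_s(x)$ are smooth in $(s,x)$.
For $s\ne0$ both sums are finite.

\begin{thm}[Thin chains which are not null]\label{thm:counter}
Let $2\le n<N$.
The smooth families $f_s:=f_{a_s,0}$ and $g_s:=f_{a_s,b_s}$ have the following
properties:
\begin{itemize}
\item[1.] For $s\neq0$ the maps $f_s$ and $g_s$ are joined by a smooth thin
homotopy which is constant near $\partial I^n\times I$.
\item[2.] The chain $[g_0]-[f_0]$ is thin.
\item[3.] The chain $[g_0]-[f_0]$ is not null, even if $C^2$-simplices are
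admitted.
No piecewise $C^2$ thin homotopy joins $f_0$ to $g_0$.
\end{itemize}
\end{thm}

\begin{proof}
The first assertion is Lemma~\ref{lem:finite}.
It implies that $f_s$ and $g_s$ have the same current for $s\ne0$.
Letting $s\to0$ we obtain the second one.

Let $x\in Z$.
Every neighborhood of $x$ contains balls $B_j$ of both parities.
So the germs of $a_0$, $b_0$ and $a_0+b_0$ at $x$ are all nonzero.
With $u=0$, equation \eqref{eq:mult} yields
\[
m^0_{f_0}(x)=-1,\qquad m^0_{g_0}(x)=0\qquad\mbox{for almost all $x\in Z$.}
\]
Since $Z$ has positive measure, the third assertion follows from
Lemma~\ref{lem:germ}.
\end{proof}

Let $\pi_n^\thin(\R^N)$ be the group of smooth maps $I^n\to\R^N$ which are equal to
the base point near $\partial I^n$, modulo smooth thin homotopies with the same
property.
For $n\ge2$ it is abelian.

\begin{cor}[Thin homotopy groups]\label{cor:rank}
For $2\le n<N$ the group $\pi_n^\thin(\R^N)$ contains a free abelian subgroup of
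rank $2^{\aleph_0}$ with the following property.
Each of its elements is represented by the member $s=0$ of a smooth family whose
other members represent zero.
\end{cor}

\begin{proof}
For $\lambda>0$ let $\xi_\lambda$ be the class of $f_{\lambda a_0,0}$ minus that of
$f_{\lambda a_0,b_0}$.
By Lemma~\ref{lem:finite}, replacing $a_0,b_0$ by $a_s,b_s$ gives a family as
required, for $\xi_\lambda$ and hence for any finite linear combination.
By Lemma~\ref{lem:germ}, each $m^u$ is a homomorphism on $\pi_n^\thin(\R^N)$.
At a point of $Z$ the germ of $\mu a_0$, $\mu>0$, differs from those of $0$, $b_0$
and $\lambda a_0+b_0$, and it equals that of $\lambda a_0$ only for $\lambda=\mu$.
So $m^{\mu a_0}(\xi_\lambda)=\delta_{\lambda\mu}$ almost everywhere on $Z$.
Hence the $\xi_\lambda$ are linearly independent.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
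\chapter{Analytic chains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show that thin analytic chains are null.
In the piecewise linear case one can triangulate the image and cancel simplices.
For analytic maps a triangulation of the image is in general not smooth up to the
boundaries of its simplices.
We therefore never cut the image and work on the domain instead.
The transfer resembles the pull-back operation in \cite[Ch.~4]{BB14}.
Iterated fiber products are a familiar tool for computing the homology of an
image, see e.g.\ \cite{GVZ04}.

We use three results from real-analytic geometry.
\begin{itemize}
\item \emph{Finiteness} \cite[Thm.~3.14]{BM88}.
The fibers of an analytic map on a compact semianalytic set have a uniformly
bounded number of connected components.
\item \emph{Resolution} \cite{H64,BM97}.
A relatively compact open part of a real-analytic space is the target of a proper
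analytic map from a manifold, which is an isomorphism over the smooth locus.
The components of the manifold may have different dimensions.
\item \emph{Principalization} \cite{H64,BM97}.
Let $h$ be an analytic function on a manifold which vanishes identically on no
component.
Over a relatively compact open subset there is a proper analytic map from a
manifold, an isomorphism over $\{h\ne0\}$, under which the preimage of $\{h=0\}$
is locally a union of coordinate hyperplanes.
\end{itemize}

\section{Chains of top dimension}

\begin{lemma}[Induction on the domain]\label{lem:top}
Let $n\ge1$ and let $U\subset\R^n$ be open and convex.
If all thin analytic $(n-1)$-chains in $U$ are null, then so are all thin analytic
$n$-chains in $U$.
\end{lemma}

\begin{proof}
Let $b$ be a thin analytic $n$-chain.
Then $\partial b$ is thin and analytic, so $\partial b=t+\partial e$ with
$t\in T_{n-1}(U)$ and $e\in T_n(U)$.
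We claim that $t=\partial e'$ for some $e'\in T_n(U)$.

For $n=1$ we have $t=0$.
For $n\ge2$ let $P$ be the prism operator of the linear contraction of $U$ to a
point.
It raises ranks by at most one, so $Pt\in T_n(U)$.
Since $t$ is a cycle, $t$ and $\pm\partial Pt$ differ by a cycle of constant
simplices at that point.
Such a cycle of positive degree bounds a chain of constant simplices.
This proves the claim.

Now $b-e-e'$ is an $n$-cycle in $U$, hence a boundary.
It is null by Remark~\ref{rem:dimension}.
\end{proof}

\begin{lemma}[Analytic fundamental chains]\label{lem:fund}
Let $M$ be an analytic $n$-manifold and let $E\subset M$ be closed and locally a
union of coordinate hyperplanes.
Let $O$ be a relatively compact union of components of $M\setminus E$, with an
orientation.
Then some analytic chain in $M$ has integration over $O$ as its current.
\end{lemma}

\begin{proof}
a)
We compare analytic and continuous singular homology, for $V$ and for $V\cap E$,
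where $V\subset M$ is open.
Both theories are additive under disjoint unions.
Both have Mayer-Vietoris sequences, since barycentric subdivision only involves
affine maps of standard simplices.

Let $V$ be an open box in a chart in which $E$ is a union of coordinate
hyperplanes.
It contains a point which lies on all those hyperplanes that meet $V$.
The linear contraction to this point is analytic and preserves $V\cap E$.
So the two theories agree on $V$ and on $V\cap E$.
Intersections of boxes in a chart are boxes.
The Mayer-Vietoris induction of \cite[Lemma~V.9.5]{Br93} now shows that they agree
for open subsets of charts, and then for $M$ and $E$.
By the five lemma they agree for the pair $(M,E)$.

b)
Triangulate the pair $(M,E)$ topologically.
The oriented $n$-simplices in $\overline O$ define a class in $H_n(M,E)$.
Its local degree is $1$ on $O$ and $0$ on the other components of $M\setminus E$.
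By a) it is represented by an analytic chain.
By the change of variables formula, the current of this chain is integration
against its local degree.
\end{proof}

\section{The transfer to the domain}

Let $X$ be an analytic manifold and $n\ge1$.
Let $c=\sum_i\eps_i\sigma_i$ be an analytic $n$-chain in $X$, where $\eps_i=\pm1$
and each $\sigma_i$ has rank $n$.
Repetitions are allowed.
We regard $c$ as a geometric chain.
Choose disjoint translates $\Delta_i\subset\R^n$ of the standard simplex, with
disjoint convex open neighborhoods $U_i$ on which the $\sigma_i$ are analytic.
Put $K:=\bigcup_i\Delta_i$ and $U:=\bigcup_iU_i$.
We obtain an analytic map $\sigma:U\to X$ and a locally constant function
$\eps:U\to\{\pm1\}$.
With the affine chain $[K]:=\sum_i\eps_i\Delta_i$ we have
\begin{equation}\label{eq:geom}
c=\sigma_*[K].
\end{equation}

Fix an analytic embedding of $X$ into a Euclidean space.
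Let $J$ be the sum of the squares of the $n\times n$-minors of $d\sigma$ and let
$R:=\{J\ne0\}\subset U$.
The complement of $R$ has measure zero.
For $x\in R$, the image of a small neighborhood of $x$ is an analytic submanifold,
the \emph{sheet} of $x$.
We write $x\sim y$ if $\sigma(x)=\sigma(y)$ and the two sheets have the same germ
at this point.
There is then a unique germ of a diffeomorphism $\phi$ with $\phi(x)=y$ and
$\sigma\circ\phi=\sigma$.
We put $s(x,y):=\sign\det d\phi_x$.

Let $K^\circ$ be the intersection of $R$ with the interior of $K$.
For $x\in K^\circ$ let
\[
\langle x\rangle:=\{y\in K^\circ\mid y\sim x\}.
\]
This set contains $x$ and consists of isolated points of a fiber of $\sigma|_K$.
So its cardinality is bounded by a number $\ell$ independent of $x$.

\begin{lemma}[Cancellation of sheets]\label{lem:cancel}
If $c$ is thin, then for almost all $y\in K^\circ$ we have
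\[
\sum_{x\in\langle y\rangle}\eps(x)\,s(x,y)=0 .
\]
\end{lemma}

\begin{proof}
The set $\sigma(K\setminus K^\circ)$ has $n$-dimensional Hausdorff measure zero,
and $\sigma$ is an immersion on $R$.
So $\sigma(y)$ lies outside this set for almost all $y\in K^\circ$.
For such $y$ the fiber of $\sigma|_K$ through $y$ is a finite subset of $K^\circ$.
Near $\sigma(y)$ the chain $c$ consists of the finitely many corresponding sheets.

Near $\sigma(y)$, the sheets of the points $x\sim y$ coincide with the sheet
$\Sigma$ of $y$.
By the identity theorem, each of the remaining sheets meets $\Sigma$ in a nowhere
dense subset.
So there is a point of $\Sigma$, as close to $\sigma(y)$ as we like, which lies on
none of them.
Let $\omega$ be an $n$-form with small support around this point and
$\int_\Sigma\omega=1$, where $\Sigma$ is oriented by the coordinates near $y$.
Then $\int_c\omega$ is the sum in question.
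\end{proof}

For $k\ge0$ we consider the fiber product
\[
Z_k:=\{(x,y_0,\dots,y_k)\in U^{k+2}\mid\sigma(x)=\sigma(y_0)=\dots=\sigma(y_k)\},
\]
as an analytic space defined by these equations.
Let $Z_k^\circ$ be the set of tuples in $R^{k+2}$ whose entries are mutually
equivalent.
Near such a tuple the equations generate the same ideal as the equations
$y_j=\phi_j(x)$.
Hence $Z_k^\circ$ is an $n$-dimensional open part of the smooth locus of $Z_k$, and
all its projections to $U$ are local diffeomorphisms.
Moreover, $Z_k^\circ$ is closed in $Z_k\cap R^{k+2}$.
Indeed, two sheets which share open sets accumulating at a point have the same
germ there, by the identity theorem.

Order $\R^n$ lexicographically and put
\[
A_k:=\{(x,y_0,\dots,y_k)\in Z_k^\circ\cap(K^\circ)^{k+2}\mid y_0<\dots<y_k\}.
\]
This is an open subset of $Z_k^\circ$, and it is empty for $k\ge\ell$.
Let $\pr$ and $\pr'$ be the projections to $x$ and to $y_0$, respectively.
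We orient $A_k$ by pulling back $\eps$ times the standard orientation along $\pr$.

\begin{lemma}[Transfer chains]\label{lem:transfer}
There is an analytic $n$-chain $\lambda_k$ in $U^{k+2}$, all of whose simplices lie
in $Z_k$, whose current is integration over $A_k$.
\end{lemma}

\begin{proof}
Let $\pi:M\to Z_k$ be a resolution over a relatively compact neighborhood of
$Z_k\cap K^{k+2}$.
It is an isomorphism over $A_k$, and $\pi^{-1}(A_k)$ is relatively compact.
We keep only the components of $M$ which meet $\pi^{-1}(A_k)$.
They have dimension $n$.

Consider the following finitely many analytic functions on $M$:
the function $J$ at $x,y_0,\dots,y_k$, the affine functions defining the faces of
the $\Delta_i$ at these points, and the coordinates of the differences $y_i-y_j$.
On each component let $h$ be the product of those which do not vanish identically.
The functions $J$ are among the factors.
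After principalization we may assume that $E:=\{h=0\}$ is locally a union of
coordinate hyperplanes.
The map $\pi$ remains an isomorphism over $A_k$ outside $E$.

On each component of $M\setminus E$ all the listed functions have constant sign,
and $Z_k^\circ$ is open and closed in $Z_k\cap R^{k+2}$.
Therefore $O:=\pi^{-1}(A_k)\setminus E$ is a relatively compact union of components
of $M\setminus E$.
It is mapped diffeomorphically onto a subset of full measure of $A_k$.
We give $O$ the induced orientation, apply Lemma~\ref{lem:fund} and push the
resulting chain forward along $\pi$.
\end{proof}

\begin{thm}[Thin analytic chains are null]\label{thm:analytic}
Let $X$ be a real-analytic manifold and $n\ge0$.
Every thin analytic $n$-chain in $X$ is null.
\end{thm}

\begin{proof}
We use induction on $n$, for all $X$ simultaneously.
A thin $0$-chain is zero.
Let $n\ge1$ and let $c$ be thin and analytic.
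We may discard the simplices of rank less than $n$ and use the notation above.
Define analytic chains in $U$ by
\[
b:=[K]-\sum_{k=0}^{\ell-1}(-1)^k\pr_*\lambda_k,\qquad
b':=\sum_{k=0}^{\ell-1}(-1)^k\pr'_*\lambda_k .
\]

a)
We show that $b$ is thin.
Let $x\in K^\circ$ and let $m\ge1$ be the cardinality of $\langle x\rangle$.
There are $\binom m{k+1}$ points of $A_k$ over $x$, each with sign $\eps(x)$.
Since
\[
\sum_{k\ge0}(-1)^k\binom m{k+1}=1,
\]
the alternating sum of the chains $\pr_*\lambda_k$ has the same current as $[K]$.

b)
We show that $b'$ is thin.
Let $y\in K^\circ$ and let $r$ be the number of elements of $\langle y\rangle$
which are larger than $y$.
A point of $A_k$ with $y_0=y$ is given by a choice of $k$ of these elements and an
independent choice of $x\in\langle y\rangle$.
Its sign for $\pr'$ is $\eps(x)s(x,y)$.
So the current of $\pr'_*\lambda_k$ has the density
\[
\binom rk\sum_{x\in\langle y\rangle}\eps(x)\,s(x,y)
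\]
at $y$.
This vanishes almost everywhere by Lemma~\ref{lem:cancel}.

c)
The parts of $b$ and $b'$ in each $U_i$ are thin analytic chains of top dimension.
They are null by Lemma~\ref{lem:top} and the induction hypothesis.
On $Z_k$ we have $\sigma\circ\pr=\sigma\circ\pr'$.
Hence $\sigma_*\pr_*\lambda_k=\sigma_*\pr'_*\lambda_k$ as singular chains, and
\eqref{eq:geom} yields
\[
c=\sigma_*b+\sigma_*b'\in N_n(X).\qedhere
\]
\end{proof}

\begin{remark}
For the chain $[g_0]-[f_0]$ of Theorem~\ref{thm:counter} it is
Lemma~\ref{lem:cancel} which fails.
Over a point of $Z$ there are four sheets with four different germs.
Their currents cancel, but the sheets cannot be matched in pairs on any
neighborhood of the point.
\end{remark}

\begin{cor}[Thin homotopies of analytic maps]\label{cor:analytic}
Let $n\ge2$ and let $f,g:I^n\to\R^N$ be piecewise analytic.
Let $h:\partial I^n\times I\to\R^N$ be a piecewise smooth homotopy of rank at most
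$n-1$ between their boundary values.
Then $h$ extends to a piecewise smooth thin homotopy from $f$ to $g$ if and only if
$f$ and $g$ have the same current.
\end{cor}

\begin{proof}
The condition is necessary because null chains are thin.
Conversely, $f$, $g$ and $h$ combine to a map $F:\partial I^{n+1}\to\R^N$.
For a common refinement of the triangulations, $[F]$ is the sum of
$\pm([g]-[f])$ and an element of $T_n(\R^N)$.
The first summand is thin and analytic, hence null by Theorem~\ref{thm:analytic}.
Now Theorem~\ref{thm:filling} applies.
\end{proof}

By Lemma~\ref{lem:smoothing} the homotopy can be made smooth if $f$ and $g$ are
smooth, or after they have been smoothed by a reparametrization.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The surface signature}

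By a \emph{surface} we now mean a piecewise smooth map $f:I^2\to\R^N$ which is
constant on $\{0\}\times I$ and on $\{1\}\times I$.
The paths $f(\cdot,0)$ and $f(\cdot,1)$ are its \emph{source} and \emph{target}.
Thin homotopies of surfaces are required to be constant on the two faces over
$\{0\}\times I$ and $\{1\}\times I$.
A surface is \emph{closed} if it is constant on $\partial I^2$.
The thin homotopy classes of surfaces are the $2$-morphisms of the path
$2$-groupoid \cite{SW11}.

The signature $\Sig(f)$ was constructed in \cite{K15}.
We need the following known properties, see \cite{K15,BL25} and, for surface
holonomy in general, \cite{SW11}.
\begin{itemize}
\item[1.]\emph{Functoriality.}
The signature is invariant under translations and thin homotopies, and it is
compatible with both compositions of surfaces.
It determines the path signatures of source and target.
\item[2.]\emph{Continuity.}
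The signature is a formal series.
Each of its truncations is the holonomy of a $2$-connection with values in a
finite-dimensional Lie $2$-group, and so varies continuously in smooth families of
surfaces.
\item[3.]\emph{Closed surfaces.}
A closed surface $f$ has trivial signature if and only if $\int f^*\omega=0$ for
all polynomial $2$-forms $\omega$.
\end{itemize}

We first put Chen's theorem into the form we need.

\begin{lemma}[Analytic paths]\label{lem:paths}
Two piecewise analytic paths in $\R^N$ with the same initial point and the same
path signature are joined by a piecewise smooth thin homotopy with fixed
endpoints.
\end{lemma}

\begin{proof}
Two compact analytic arcs meet in finitely many points and arcs.
So the union of the two images is a finite graph.
After subdividing it, we can cut both paths into analytic pieces, each of which is
constant or a homeomorphism onto an edge.

Let $\alpha,\beta:I\to\R^N$ be pieces which run through the same edge in the same
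direction.
The set $\{(s,t)\mid\alpha(s)=\beta(t)\}$ is a semianalytic arc from $(0,0)$ to
$(1,1)$.
By Puiseux's theorem it has a piecewise analytic parametrization
$r\mapsto(s(r),t(r))$.
Linear interpolation in $I$ gives thin homotopies from $\alpha$ to
$\alpha\circ s=\beta\circ t$ and from there to $\beta$.
Thus we may use one fixed parametrization for each edge.

Constant pieces and backtracking are removed by thin homotopies.
We are left with two reduced edge paths.
Parametrized by arc length, they are piecewise regular and irreducible.
By Chen's theorem \cite{C58}, such a path is determined by its initial point and
its signature.
\end{proof}

\begin{thm}[Kapranov's question]\label{thm:kapranov}
\mbox{}
\begin{itemize}
\item[1.] For $N\ge3$ there are smooth closed surfaces in $\R^N$ with the same base
point and the same signature which are not joined by any piecewise $C^2$ thin
homotopy.
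The kernel of the signature on $\pi_2^\thin(\R^N)$ contains a free abelian group of
rank $2^{\aleph_0}$.
\item[2.] Two piecewise analytic surfaces in $\R^N$ have the same signature if and
only if they are thinly homotopic after a translation.
\end{itemize}
\end{thm}

\begin{proof}
a)
Take $f_s$ and $g_s$ from Theorem~\ref{thm:counter} with $n=2$.
By functoriality, $\Sig(f_s)=\Sig(g_s)$ for $s\ne0$.
By continuity, this also holds for $s=0$.
But $f_0$ and $g_0$ are not thinly homotopic.
The same argument shows that the subgroup in Corollary~\ref{cor:rank} lies in the
kernel.

b)
Let $f$ and $g$ be piecewise analytic with $\Sig(f)=\Sig(g)$.
After a translation they have the same initial point.
By Lemma~\ref{lem:paths} their sources are thinly homotopic, and so are their
targets.
Together with two constant faces this gives a homotopy $h$ of rank at most $1$
between the boundary values of $f$ and $g$.

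Using $h$, we compose $f$ with the inverse of $g$, and then with the inverse of the
source path.
This yields a closed surface with trivial signature.
All pieces other than $f$ and $g$ have rank at most $1$.
Hence $\int f^*\omega=\int g^*\omega$ for all polynomial $2$-forms, and then for all
$2$-forms by the Weierstrass approximation theorem.
By Corollary~\ref{cor:analytic}, $h$ extends to a thin homotopy from $f$ to $g$.
The converse is part of functoriality.
\end{proof}

\begin{remark}
Part a) uses nothing about the signature except thin invariance and continuity.
So $f_0$ and $g_0$ have the same holonomy for every $2$-connection in the sense of
\cite{SW11}.
More generally, no thin homotopy invariant with values in a Hausdorff space which
is continuous in smooth families can separate them.
\end{remark}

\section{Higher holonomy}

A differential character of degree $n+1$ on $X$ assigns a holonomy in
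$\mathrm U(1)$ to each smooth $n$-cycle \cite{CS85}.
This holonomy is invariant under \emph{thin cobordisms}, i.e., under smooth maps of
rank at most $n$ from compact oriented $(n+1)$-manifolds, see \cite{BTW04} and
\cite[Ch.~9]{BB14}.
The converse fails for smooth cycles, and its chain version holds for analytic
ones.

\begin{cor}[Holonomy and thin cobordism]
Let $X$ be a manifold and $2\le n<\dim X$.
\begin{itemize}
\item[1.] There are two smooth maps $S^n\to X$ which have the same holonomy for all
differential characters of degree $n+1$ but are not thinly cobordant.
\item[2.] If $X$ is real-analytic, then two analytic $n$-cycles with the same
holonomy for all differential characters of degree $n+1$ differ by a null chain.
\end{itemize}
\end{cor}

\begin{proof}
a)
Place $F_{a_0,0}$ and $F_{a_0,b_0}$ in a chart of $X$ diffeomorphic to $\R^N$.
On this chart every differential character of degree $n+1$ is topologically
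trivial, i.e., of the form $z\mapsto\exp(2\pi i\int_z\omega)$.
So the holonomies agree by Theorem~\ref{thm:counter}.
Choose a smooth map $X\to\R^N$ which coincides with the chart near the two spheres.
Composing a thin cobordism with this map and triangulating it, we would find that
the germ multiplicities of the two spheres agree, by Lemma~\ref{lem:germ}.
We have seen that they do not.

b)
Let $z$ be the difference of the two cycles.
We have $\exp(2\pi it\int_z\omega)=1$ for all $\omega\in\Omega^n(X)$ and all
$t\in\R$.
Hence $z$ is thin, and Theorem~\ref{thm:analytic} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
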